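# Deciding Rewritability of Conjunctive Queries With Covering Axioms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We settle the complexity of deciding Datalog-rewritability of d-sirups, which are Boolean conjunctive queries (CQs) mediated by the covering axiom $A\sqsubseteq T\sqcup F$. The problem is 2ExpTime-complete. The proof reads $T$ and $F$ as independent kinds of evidence, as in four-valued description logics, and freezes queries into data to fix the type of an individual exactly. The same upper bound holds for first-order (FO) rewritability. For d-sirups with one solitary $F$-variable, FO-rewritability is PSpace-complete, which contradicts a published 2ExpTime lower bound. We also show that containment and FO-rewritability are 2NExpTime-complete for $\mathcal{ALC}$ with CQs, a case that earlier lower bounds did not cover.

## 1 Introduction

An ontology-mediated query (OMQ) can be handed to a database engine when it is rewritable into an FO sentence or a Datalog program. Disjunctive axioms may destroy both properties, so one would like to recognise the rewritable OMQs. For expressive description logics, this has been done through constraint satisfaction problems (CSPs) (Bienvenu et al. 2014). Containment and FO-rewritability are 2NExpTime-complete for $\mathcal{ALC}$ with unions of CQs (UCQs) and for $\mathcal{ALCI}$ with CQs (Bourhis and Lutz 2016; Feier, Kuusisto, and Lutz 2019). Datalog-rewritability of monadic disjunctive Datalog has the same complexity (Mottet et al. 2024). The lower bounds use unions or inverse roles, together with predicates that cannot occur in the data.

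To isolate the effect of disjunction, Gerasimova et al. (2022) introduced *d-sirups*, which consist of one CQ and the single axiom $A\sqsubseteq T\sqcup F$. They classified the path-shaped ones under an additional disjointness axiom, but the exact complexity of recognising rewritable d-sirups remained open. The best upper bounds were the general 2NExpTime ones. Kikot et al. (2021) state a 2ExpTime lower bound for FO-rewritability, to which we return below.

Our approach has a parallel in paraconsistent querying. Bienvenu, Bourgaux, and Kozhemiachenko (2024) store the evidence for and against a concept in two independent predicates. They test an *exact* truth value by combining a positive match with a non-entailment check on the query frozen into an ABox. In a d-sirup, $T$ and $F$ are just such a pair of predicates, and both may occur in the data.

Our main result is that Datalog-rewritability of d-sirups is 2ExpTime-complete. For the upper bound, we freeze whole sets of queries and so fix the type of an individual exactly. The resulting CSP template is a core, which removes the nondeterminism from the known procedures. For the lower bound, we use individuals with the value *both* to compress a union into one CQ.

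The same tools give three further results (Table 1). FO-rewritability of d-sirups is in 2ExpTime. It is PSpace-complete for the subclass considered by Kikot et al., so their lower bound cannot be correct as stated. Finally, unions and inverse roles are unnecessary for 2NExpTime-hardness in $\mathcal{ALC}$. We do not obtain matching bounds for FO-rewritability of arbitrary d-sirups.

Section 2 fixes the notation. Sections 3 to 5 prove the main result, Section 6 treats the subclass, and Section 7 turns to $\mathcal{ALC}$. The longer proofs follow the references.

| Problem | Previous upper bound | This paper |
|---|---|---|
| Datalog-rewritability of d-sirups | 2NExpTime | 2ExpTime-complete |
| FO-rewritability of d-sirups | 2NExpTime | in 2ExpTime, PSpace-hard |
| The same, with one solitary $F$ | 2ExpTime | PSpace-complete |
| Containment and FO-rewritability in $(\mathcal{ALC},\mathrm{CQ})$ | 2NExpTime | 2NExpTime-complete |

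*Table 1: Summary of results.*

## 2 Covering Queries and Their Rewritings

**Syntax.** An *instance* is a finite structure with unary and binary relations. Its elements are *nodes*. We identify a Boolean CQ with the instance formed by its atoms, so a match of $q$ in $D$ is a homomorphism $q\to D$. An instance is *$u$-free* if no disjunct of the UCQ $u$ has a match in it. We call $u$ *connected* if all its disjuncts are connected. A variable is a *twin* if it carries both $T$ and $F$, and *solitary* if it carries exactly one of them.

**Semantics.** A node is *open* if it carries $A$ but neither $T$ nor $F$. A *completion* of an instance adds exactly one of $T$ and $F$ to each open node.

**Definition 1** (Covering queries). Let $u$ be a Boolean UCQ that does not mention $A$. The *covering query* $Q_u$ is true on $D$ if every completion of $D$ satisfies $u$. It is a *d-sirup* if $u$ is a CQ.

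This is the certain answer to $u$ under $A\sqsubseteq T\sqcup F$, and it is preserved under homomorphisms. The usual definition of d-sirups allows only $T$ and $F$ as unary query predicates. We use others freely, since $P(x)$ can be replaced by a loop $P(x,x)$.

In four-valued terms, $T$ and $F$ are the positive and negative extensions of a concept $C$, and the axiom is the classical counterpart of $A\sqsubseteq C\sqcup\neg C$. A twin asks for the value *both*.

**Example 1.** For $q=T(x)\wedge R(x,y)\wedge F(y)$, the query $Q_q$ asks for a nonempty $R$-path from a $T$-node to an $F$-node whose inner nodes are open. It is Datalog-rewritable but not FO-rewritable.

**Rewritability.** A query is *FO-rewritable* (resp. *Datalog-rewritable*) if it agrees on all instances with an FO sentence (resp. a Datalog program without negation or inequality). An FO-rewritable query that is preserved under homomorphisms is equivalent to a UCQ (Rossman 2008).

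A *positive translation* $I$ builds a structure whose nodes are tagged tuples of nodes of $D$ and whose facts are defined by UCQs over $D$. The tags come from a fixed finite set. We write $Q\preceq Q'$ if, for some such $I$ and some possibly empty UCQ $p$,
$$Q(D)\iff D\models p\ \text{ or }\ Q'(I(D)).$$
By substitution, both kinds of rewritability then pass from $Q'$ to $Q$.

**Constraint satisfaction.** For a finite relational structure $\mathbb B$, the query $\mathrm{coCSP}(\mathbb B)$ is true on $X$ if $X\not\to\mathbb B$. The structure $\mathbb B$ is a *core* if all its endomorphisms are automorphisms. Cycles of $X$ are cycles in the incidence multigraph of its elements and tuples.

An *$\ell$-strategy* for $X$ is a nonempty set of partial homomorphisms to $\mathbb B$ with domains of size at most $\ell$. It must be closed under restriction, and each member must extend within the set to any larger domain of size at most $\ell$. We use three known facts.

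- **(C1)** If $X\not\to\mathbb B$, then for every $g$ there is $X'\to X$ with $X'\not\to\mathbb B$ that has no cycle through at most $g$ tuples (Feder and Vardi 1998).
- **(C2)** $\mathrm{coCSP}(\mathbb B)$ is Datalog-rewritable iff, for some $\ell$, every $X$ with an $\ell$-strategy maps to $\mathbb B$ (Feder and Vardi 1998; Kolaitis and Vardi 2000).
- **(C3)** Given a core $\mathbb B$ with explicitly listed relations, one can decide in polynomial time whether $\mathrm{coCSP}(\mathbb B)$ is FO-rewritable (Larose, Loten, and Tardif 2007) and whether it is Datalog-rewritable (Barto 2016; Chen and Larose 2017).

For arbitrary $\mathbb B$, both problems in (C3) are NP-complete. This is the source of nondeterminism in the earlier upper bounds.

## 3 Templates With Exact Types

In this section, we associate a core with each covering query. Describing a node by the query fragments that match at it goes back to Feder and Vardi (1998) and Cherlin, Shelah, and Shi (1999). Bodirsky, Madelaine, and Mottet (2021) relate precoloured inputs to cores. Our point is that the core can be written down directly, without searching for a retraction.

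Fix a connected UCQ $u$ with at most $n$ variables per disjunct. A *block* is a connected instance with nodes $1,\dots,k$, where $k\le n$, over $T$, $F$ and the predicates of $u$.

**Definition 2** (Exact types). Let $\mathsf{tp}(M,a)$ be the set of blocks that map to $M$ with $1\mapsto a$. For a set $\tau$ of blocks, the *frozen instance* $\mathsf{fr}(\tau)$ consists of disjoint copies of its members, with their nodes $1$ identified to form a root. We call $\tau$ an *exact type* if it is inclusion-maximal such that $\mathsf{fr}(\tau)$ is $u$-free.

If $h$ assigns exact types to some nodes of $M$, we obtain $M[h]$ by attaching a copy of $\mathsf{fr}(h(a))$, by its root, to each such node $a$. Since $\mathsf{fr}(\mathsf{tp}(M,a))\to M$, the type of a node in a $u$-free instance is contained in an exact type. Maximality therefore gives:
$$\text{if }M[h]\text{ is }u\text{-free, then }\mathsf{tp}(M[h],a)=h(a)\text{ wherever }h\text{ is defined.}\tag{$*$}$$
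Thus freezing supplies the positive part of a type, and non-entailment of $u$ excludes everything else.

**Lemma 1.**
1. *Let $M$ and $M'$ be disjoint and $u$-free, and let $\mathsf{tp}(M,a)\cup\mathsf{tp}(M',a')$ be contained in an exact type. Then identifying $a$ with $a'$ gives a $u$-free instance.*
2. *If $M[h]$ is $u$-free, then $h$ extends to all nodes of $M$ so that $M[h]$ remains $u$-free.*

*Proof.* For point 1, let $\tau$ be the exact type. The image of a match would be connected and use facts from both sides. It would therefore split at $a$ into two blocks from $\tau$, and so map to $\mathsf{fr}(\tau)$, which is impossible. For point 2, treat the remaining nodes one at a time. Choose an exact type containing the node's current type and apply point 1. ∎

**Definition 3** (Template). The elements of $\mathbb B_u$ are the exact types. For each block $\beta$ with $k$ nodes, it has the relation
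$$R_\beta=\{(\tau_1,\dots,\tau_k)\mid \beta[i\mapsto\tau_i]\text{ is }u\text{-free}\}.$$
Its unary relation $A$ holds of the types that contain the one-node block $T(1)$ or $F(1)$.

**Proposition 1.** *$\mathbb B_u$ is a core and can be computed in doubly exponential time.*

*Proof.* We claim that $\beta\in\tau$ iff $\tau$ is the first entry of a tuple of $R_\beta$. The direction from right to left follows from $(*)$. If $\beta\in\tau$, then $\beta[1\mapsto\tau]$ maps to $\mathsf{fr}(\tau)$, so it is $u$-free, and Lemma 1 provides the tuple.

Consequently, every endomorphism $e$ satisfies $\tau\subseteq e(\tau)$. By maximality, $e$ is the identity.

There are exponentially many blocks, and hence doubly exponentially many sets of blocks and tuples of such sets. Each test evaluates $u$ on an instance of exponential size. ∎

**Proposition 2.** *$Q_u$ is FO-rewritable (resp. Datalog-rewritable) iff $\mathrm{coCSP}(\mathbb B_u)$ is.*

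Analogous equivalences for other templates are due to Feier, Kuusisto, and Lutz (2019) for FO and to Mottet et al. (2024) for Datalog. Appendix A gives a direct proof for ours.

**Theorem 1.** *FO-rewritability and Datalog-rewritability of covering queries are in 2ExpTime.*

*Proof.* For connected $u$, combine Propositions 1 and 2 with (C3).

In general, each choice $s$ of one component from every disjunct gives a connected UCQ $u_s$. A completion is $u$-free iff it is $u_s$-free for some $s$, so $Q_u=\bigwedge_s Q_{u_s}$. Repeatedly discard a $u_s$ that is implied by another remaining one.

Fix a remaining $s$. Every other remaining $u_{s'}$ has a $u_s$-free disjunct. If $D_s$ is the disjoint union of these disjuncts, then $Q_{u_s}(D)=Q_u(D\uplus D_s)$. Hence $Q_u$ is rewritable iff all remaining $Q_{u_s}$ are. There are only exponentially many of them. ∎

The theorem also covers the disjointness axiom $T\sqcap F\sqsubseteq\bot$, which amounts to adding the disjunct $T(x)\wedge F(x)$.

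## 4 From Unions to Single Queries

We now compress a union into one CQ. A selector will send one disjunct to the actual data and all others to dummy nodes with the value *both*. Gadgets of this kind were used by Gottlob and Papadimitriou (2003) and Kikot et al. (2021). The difficulty is that rewritability concerns all instances, including those in which the gadgets are malformed.

Let $u=p_1\vee\dots\vee p_m$ be connected and without twins, with at most $n$ variables per disjunct. Take fresh binary predicates $N,L_1,\dots,L_m$ and fresh unary *markers* $t,f$. Obtain $\hat p_j$ from $p_j$ by adding:

- $t(v)$ for each atom $T(v)$, and $f(v)$ for each atom $F(v)$;
- $N(v,w)$ whenever $v=w$ or $v$ and $w$ share an atom.

Fix a variable $x_j$ of $p_j$. Let $r_j$ be an $N$-path of length $n$ that starts at a variable $y_j$ and ends at a variable with both markers.

**Definition 4** (Compressed query). The *environment* $\mathsf{Env}(v)$ consists of a node $v$ and the following parts.

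- *Dummy copies* $\hat p_j'$ and $r_j'$ of all $\hat p_j$ and $r_j$. In them, solitary variables become twins and the markers are unchanged.
- A *selector* $c_{w,j}$ for each $j$ and each $w$ that is $v$ or a node of some $\hat p_i'$. It has the atom $L_j(c_{w,j},w)$, and the atoms $L_i(c_{w,j},x_i')$ and $L_i(c_{w,j},y_i')$ for all $i\ne j$.

The CQ $q$ consists of a variable $c$, disjoint copies of all $\hat p_j$ and $r_j$, the atoms $L_j(c,x_j)$ and $L_j(c,y_j)$, and a separate $\mathsf{Env}(v)$ for every variable $v$ of every $\hat p_j$.

A node $a$ is *equipped* if $\mathsf{Env}(v)$ has a match with $v\mapsto a$. Such a match also makes the image of each node $w$ of $\hat p_i'$ equipped. Indeed, sending $v$ to $w$ and each $c_{v,j}$ to $c_{w,j}$ defines an endomorphism of $\mathsf{Env}(v)$.

A node is *live* if it is equipped, has an $N$-loop, and starts an $N$-walk of length $n$ to a node with both markers. Completions create no twins, so they do not change which nodes are live.

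**Lemma 2** (Folding). *If some $\hat p_j$ has a match on live nodes, then $q$ has a match.*

*Proof.* Let $g$ be the match, and let $h$ match $\mathsf{Env}(v)$ with $h(v)=g(x_j)$. Send $c$ to $h(c_{v,j})$, map $\hat p_j$ by $g$, and map $r_j$ to the walk from $g(x_j)$. For $i\neq j$, map $\hat p_i$ and $r_i$ to the $h$-images of their dummy copies. Every variable of every $\hat p_i$ now lies on an equipped node, so its environment can be mapped too. ∎

**Theorem 2.** *From a connected UCQ $u$ without twins, one can compute in polynomial time a CQ $q$ such that $Q_u\preceq Q_q$ and $Q_q\preceq Q_u$.*

*Proof.* We first show $Q_u\preceq Q_q$. Given $D$, put both markers on all its nodes and $N$ on all pairs of them, and attach a separate environment to each node. If a completion satisfies $u$, then it satisfies $q$ by Lemma 2.

Conversely, a match of $q$ sends $c$ to some selector $c_{w,j}$. It sends both $x_j$ and $y_j$ to $w$, the only $L_j$-successor of that selector. No $N$-walk from a dummy $\hat p_i'$ reaches a node with both markers, because $u$ has no twins. So $w$ belongs to $D$, and the connected query $p_j$ is matched inside the completion of $D$.

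For $Q_q\preceq Q_u$, let $D$ be arbitrary. Obtain $I(D)$ by restricting $D$ to its live nodes and keeping

- a binary fact on $(a,b)$ only if $N(a,b)$ and $N(b,a)$ hold;
- $T(a)$ only if $t(a)$ holds, and $F(a)$ only if $f(a)$ holds;
- $A(a)$ only if $a$ has both markers.

The open nodes of $I(D)$ are the live open nodes of $D$ that have both markers. We claim that $Q_q(D)$ holds iff $D\models q$ or $Q_u(I(D))$ holds. The direction from right to left follows from Lemma 2.

Suppose that $D\not\models q$ and that $I(D)$ has a $u$-free completion. Extend it to $D$ by giving $F$ to each remaining open node that has marker $t$, and $T$ to the others. Assume that $q$ has a match. It must use an added label, and it does so at a solitary variable $v$ of some $\hat p_j$.

The image of $v$ has the marker corresponding to this label. By our choice of labels, it has the other marker as well. Every variable of $\hat p_j$ has an $N$-walk of length $n$ to $v$, so all of $\hat p_j$ is mapped to live nodes. The same argument shows that every added label used by $\hat p_j$ lies on an open node of $I(D)$. Thus $p_j$ has a match in the chosen completion of $I(D)$, a contradiction. ∎

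## 5 Complexity of Datalog-Rewritability

By Theorem 2, we may use unions in the lower bound. We start from a problem about tree-shaped instances.

**Definition 5** (Grammars). A *grammar* has unary predicates called *sorts*, a start sort $S$, and finitely many *rules*. A rule is a connected instance $\beta$, without $A$, $T$ and $F$, that has distinct designated nodes $x,y_1,\dots,y_r$, where $r\ge0$. We call $x$ the *head* and the $y_i$ the *slots*. Each designated node has exactly one sort, and the other nodes have none. An *expansion* of a sort is a rule whose head has this sort, with an expansion of the appropriate sort attached by its head to each slot. Expansions are finite.

**Lemma 3.** *Given a grammar and a connected UCQ $p$ over its predicates, it is 2ExpTime-hard to decide whether $S$ has a $p$-free expansion.*

This is a variant of results by Björklund, Martens, and Schwentick (2008) and Benedikt, Bourhis, and Senellart (2012). Appendix B proves it in the form needed here.

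The usual way to enforce an expansion is to derive a predicate from the leaves upwards. This fails in our setting, because the data can assert $T$ at any inner node. We therefore let a *switch* control the derivation, and let an asserted $T$ force the switch on. A switch can then remain undetermined and still control a head only if the whole expansion is present.

Let $\beta^+$ extend $\beta$ with a fresh variable $v$, the atom $V(v)$, and the atoms $E(w)$ and $\mathit{sw}(w,v)$ for each designated node $w$. The UCQ $u$ has the following disjuncts:

1. $\beta^+\wedge T(v)\wedge\bigwedge_iT(y_i)\wedge F(x)$, for each rule $\beta$;
2. $E(w)\wedge V(v)\wedge \mathit{sw}(w,v)\wedge T(w)\wedge F(v)$;
3. $V(v)\wedge V(v')\wedge \mathit{sw}(w,v)\wedge \mathit{sw}(w,v')\wedge T(v)\wedge F(v')$;
4. $\mathit{nand}(x_1,x_2)\wedge\bigwedge_{i\le2}\big(S(x_i)\wedge E(x_i)\wedge T(x_i)\big)$;
5. $\bigwedge_{i\le3}\big(\mathit{or}_i(z,v_i)\wedge V(v_i)\wedge F(v_i)\big)$;
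6. the disjuncts of $p$, the query $E(x)\wedge V(x)$, and $K(x)\wedge K'(x)$ for all distinct sorts $K,K'$.

It is connected and has no twins.

**Lemma 4.** *If $S$ has a $p$-free expansion, then $Q_u$ is coNP-hard and not Datalog-rewritable.*

*Proof.* Extend the expansion with one node $v$ that carries $V$ and $A$. Add $E(w)$, $A(w)$ and $\mathit{sw}(w,v)$ for every node $w$ that has a sort. In a $u$-free completion, the topmost head has the same label as $v$, by (1) and (2). Conversely, giving all open nodes the same label avoids (1)–(3) and (6).

Consider a CNF with positive clauses of length three and negative clauses of length two. Take one copy of this gadget per variable. Represent positive clauses by $\mathit{or}_i$-edges from a fresh node to the switches, and negative clauses by $\mathit{nand}$-edges between the topmost heads. Then $Q_u$ is true iff the CNF is unsatisfiable.

This translation is positive. The two kinds of clauses define negation, and so they express all of 3SAT, including linear equations modulo 2. Unsatisfiability of such equations is not Datalog-rewritable (Feder and Vardi 1998). ∎

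**Lemma 5.** *If every expansion of $S$ satisfies $p$, then $Q_u$ is Datalog-rewritable.*

Intuitively, no undetermined switch can then influence (4). It suffices to test each switch separately and turn on all those that pass. We can now state the main result.

**Theorem 3.** *Datalog-rewritability of d-sirups is 2ExpTime-complete. Unless $\mathrm P=\mathrm{NP}$, it is also 2ExpTime-hard to decide whether a d-sirup has polynomial data complexity.*

*Proof.* Membership is given by Theorem 1. For hardness, apply Theorem 2 to $u$ and use Lemmas 3 to 5, recalling that 2ExpTime is closed under complement. ∎

## 6 Queries With One Solitary $F$

Let $q$ be a CQ whose only solitary $F$-variable is $x$, and let $Y$ be its set of solitary $T$-variables. Such d-sirups are always Datalog-rewritable (Gerasimova et al. 2022). We characterise their FO-rewritability by two non-entailment tests on frozen copies of $q$.

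**Definition 6** (Chains). Let $Y_1,\dots,Y_k$ be nonempty subsets of $Y$. Their *chain* consists of $k$ copies of $q$ and open nodes $z_0,\dots,z_k$, called *links*. In copy $i$, the variables of $Y_i$ are identified with $z_{i-1}$ and $x$ is identified with $z_i$. These variables lose their labels. The chain is *quiet* if the completion with all links $T$ and the completion with all links $F$ are both $q$-free.

For the query of Example 1, the chains are $R$-paths of open nodes, and all of them are quiet.

**Proposition 3.** *For connected $q$, the query $Q_q$ is FO-rewritable iff the length of quiet chains is bounded.*

A similar restriction to linear witnesses underlies the PSpace bound for atomic queries in $\mathcal{EL}$ with the full data signature (Bienvenu, Lutz, and Wolter 2013).

**Theorem 4.** *FO-rewritability of d-sirups with one solitary $F$-variable is PSpace-complete.*

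*Proof.* Let $q$ be connected, with $n$ variables. A match in a completed chain lies within $n+1$ consecutive copies, so a chain is quiet iff all its windows of at most this length are quiet. Windows have polynomial size and can be tested in PSpace. Arbitrarily long quiet chains exist iff the graph of overlapping quiet windows has a cycle, which can be checked in nondeterministic polynomial space.

In general, let $q_0$ be the component of $x$ and $q_1$ the rest. Then $Q_q=q_1\wedge Q_{q_0}$. If $q_0\to q_1$, this is equivalent to $q_1$. Otherwise $Q_{q_0}(D)=Q_q(D\uplus q_1)$, so $Q_q$ is FO-rewritable iff $Q_{q_0}$ is. Hardness is proved in Appendix C. ∎

**Remark 1.** Kikot et al. (2021) state that this problem is 2ExpTime-hard, already with two solitary $T$-variables. As $\mathrm{PSpace}\neq\mathrm{2ExpTime}$, that statement is incompatible with Theorem 4. The proof of Proposition 3 shows the obstacle to such a reduction: the data may put $T$ on any node, so the side branches of a suitably chosen derivation can be replaced by labels. We therefore do not combine their bound with Theorem 1.

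## 7 Comparison With Restricted Data Signatures

Theorem 1 depends on $T$ and $F$ being allowed in the data. An OMQ $(\mathcal O,\Sigma,q)$ from $(\mathcal{ALC},\mathrm{CQ})$ may exclude predicates from its data signature $\Sigma$. It is true on a $\Sigma$-instance $D$ if $q$ holds in every model of $\mathcal O$ and $D$. In this setting, the compression of Section 4 preserves the full complexity of monadic disjunctive Datalog.

**Theorem 5.** *In $(\mathcal{ALC},\mathrm{CQ})$, containment and FO-rewritability are 2NExpTime-complete, and Datalog-rewritability is 2NExpTime-hard.*

The upper bounds are those of Bourhis and Lutz (2016) and Feier, Kuusisto, and Lutz (2019). Their lower bounds require UCQs or inverse roles. Ours use neither, and the TBox contains only one quantifier.

## 8 Conclusion and Discussion

We have shown that Datalog-rewritability of d-sirups is 2ExpTime-complete. Because the data can carry evidence for both covering classes, types can be fixed exactly and the template is a core. When such predicates are hidden from the data, a single CQ already gives 2NExpTime-hardness.

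Two gaps remain for arbitrary d-sirups. FO-rewritability lies between PSpace and 2ExpTime. Assuming $\mathrm P\ne\mathrm{NP}$, recognising polynomial data complexity lies between 2ExpTime and the 2NExpTime bound of Feier, Kuusisto, and Lutz (2019). Our lower bounds also make essential use of twins, so the case of disjoint covering classes will need a different construction.

## A Proofs of Section 3

We use two translations, both of which keep the nodes and the $A$-facts. The structure $I(D)$ contains $R_\beta(a_1,\dots,a_k)$ whenever $i\mapsto a_i$ is a homomorphism $\beta\to D$. The instance $J(X)$ replaces each tuple $R_\beta(a_1,\dots,a_k)$ of $X$ by the corresponding image of $\beta$.

**Lemma 6.**
1. *$Q_u(D)$ holds iff $I(D)\not\to\mathbb B_u$.*
2. *If $X$ is acyclic and $h\colon X\to\mathbb B_u$, then $J(X)[h]$ is $u$-free.*

*Proof.* For point 1, let $M$ be a $u$-free completion of $D$. Lemma 1 gives a total $h$ such that $M[h]$ is $u$-free. This $h$ preserves each $R_\beta$ by definition, and it preserves $A$ by $(*)$.

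Conversely, given $h\colon I(D)\to\mathbb B_u$, give each open node $a$ a label that occurs in $h(a)$ as a one-node block. Suppose that $u$ has a match. Its image, without the added labels, is a copy of a block $\beta$ in $D$. The whole image then maps to $\beta[h]$, contradicting that $h$ preserves $R_\beta$.

For point 2, use induction on the number of $R_\beta$-tuples. With no tuples, $J(X)[h]$ is a disjoint union of frozen exact types. Otherwise, some tuple shares at most one element $a$ with the others. The instances built from this tuple and from the others are $u$-free, and by $(*)$ both have type $h(a)$ at $a$. Lemma 1 applies. If no element is shared, we use that $u$ is connected. ∎

**Proof of Proposition 2.** Point 1 of Lemma 6 gives $Q_u\preceq\mathrm{coCSP}(\mathbb B_u)$. For the converse, let $X\not\to\mathbb B_u$ and take $X'$ from (C1), with $g$ chosen below. Since $X'\to I(J(X'))$, the query $Q_u$ is true on $J(X')$.

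*The FO case.* Let $Q_u$ be equivalent to a UCQ with at most $g$ atoms per disjunct. Then some $X''\subseteq X'$ with at most $g$ tuples makes $Q_u(J(X''))$ true. The structure $X''$ is acyclic. A homomorphism $h\colon X''\to\mathbb B_u$ would make $J(X'')[h]$ a $u$-free instance containing a completion of $J(X'')$. Hence $X''\not\to\mathbb B_u$, while $X''\to X$. The finitely many such $X''$ form a UCQ rewriting of $\mathrm{coCSP}(\mathbb B_u)$.

*The Datalog case.* Let $Q_u$ have a rewriting with at most $k$ variables per rule. Put $g=2n^2$ and $\ell=k^2n^2+k+n$. By (C2), it suffices to show that $X$ has no $\ell$-strategy. Suppose that it has one. Composing with $X'\to X$ gives one for $X'$.

Unfold a derivation of the goal on $J(X')$. This gives an instance $D$ with $Q_u(D)$ true, a homomorphism $\pi\colon D\to J(X')$, and a tree decomposition $(V_s)_s$ of $D$ with bags of size at most $k$.

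Two elements of $X'$ are joined by at most one path through at most $n$ tuples. Let $H_s$ consist of $\pi(V_s)$ and the elements of all tuples on such paths between members of $\pi(V_s)$. Then $|H_s|\le\ell-n$. Going down the decomposition, choose members $h_s$ of the strategy with domain $H_s$, so that adjacent ones agree on their common domain.

For $y\in V_s$, put $\tau_y=h_s(\pi(y))$, which does not depend on $s$. Since $h_s$ extends to any tuple containing $\pi(y)$, property $(*)$ puts every loop and every unary fact at $\pi(y)$, other than $A$, into $\tau_y$. If $y$ carries $A$, then $\tau_y$ contains $T(1)$ or $F(1)$. Complete $D$ accordingly, and let $W$ be the image of a match of $u$.

Each binary fact of $W$ whose endpoints have different $\pi$-images comes from a unique tuple of $X'$. These at most $n^2$ tuples form a connected acyclic structure $K$. If there are none, let $K$ be the single element $\pi(W)$. Let $K_s$ be the least connected part of $K$, made of whole tuples, that contains $\pi(W\cap V_s)$. Its elements lie in $H_s$, because $W$ is connected and has at most $n$ nodes.

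Form $Z$ from disjoint copies of the $K_s$ by identifying the two copies of $K_s\cap K_{s'}$ for adjacent $s,s'$. Each intersection is connected or empty, so $Z$ is acyclic. The maps $h_s$ combine to a homomorphism $h\colon Z\to\mathbb B_u$.

Send $y\in W\cap V_s$ to the copy of $\pi(y)$ in $K_s$. This is well defined, since the bags containing $y$ are connected. Each fact of $W$ lies in a bag, and its image is supplied by a tuple of $K_s$ or by $\mathsf{fr}(\tau_y)$. Hence $W\to J(Z)[h]$, contradicting Lemma 6. ∎

## B Proofs of Section 5

**Proof of Lemma 3.** Fix an alternating Turing machine with exponential space that accepts a 2ExpTime-hard language. On input $w$, its configurations are words of length $2^n$ over an alphabet $\Gamma$, with $n$ polynomial in $|w|$. Each non-halting configuration has two successors. The $i$-th is obtained by applying a function $\delta_i\colon\Gamma^3\to\Gamma$ to all windows of three letters, padded with blanks at the ends.

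We use a grammar with $O(n)$ sorts whose expansions are the following trees, with an edge relation $r$ directed away from the root.

- A path of length $n$ leads to a configuration node marked as initial.
- Each configuration node is marked as accepting, as existential with choice $i$, or as universal. It accordingly has zero, one or two configuration nodes as children, along edges also labelled $\mathit{succ}_i$.
- Each configuration node is the root of a full binary tree of depth $n$. Its edges are also labelled $\mathit{down}$, and $\mathit{left}$ or $\mathit{right}$. Its leaves carry arbitrary triples from $\Gamma^3$.
- Each non-root node $v$ of a binary tree has a private $r$-path to a node $v'$, and a shortcut $\mathit{jump}(v,v')$. This path has length 1 for left children and 2 for right children.

The disjuncts of $p$ detect four kinds of error.

(i) Consecutive leaves have triples that do not overlap, or an extreme leaf has wrong padding. Consecutive leaves are reached from a common node by $\mathit{left}\,\mathit{right}^j$ and $\mathit{right}\,\mathit{left}^j$.

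(ii) The initial configuration has a wrong letter. We list the first $2^d$ leaves explicitly, for the least $d$ that covers the input. The remaining leaves are those with a $\mathit{right}$-edge among their first $n-d$ steps.

(iii) A state does not fit the mark of its configuration node.

(iv) A leaf has triple $\gamma$, but the corresponding leaf of the $i$-th successor has a middle letter other than $\delta_i(\gamma)$.

For (iv), take $\mathit{down}$-paths $x_1,\dots,x_n$ and $y_1,\dots,y_n$ below a configuration node and its successor. For each $j$, require $\mathit{jump}(x_j,x_j')$, $\mathit{jump}(y_j,y_j')$, and a node with $r$-paths of length $n+2$ to $x_j'$ and of length $n+3$ to $y_j'$. Comparing depths shows that this node exists iff $x_j$ and $y_j$ are both left children or both right children. The initial path provides enough ancestors.

There are polynomially many disjuncts, all connected and of polynomial size. The $p$-free expansions are exactly the encodings of accepting computation trees. ∎

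**Proof of Lemma 5.** For a set $U$ of nodes of $D$, let $\mathrm{cl}(U)$ be the least set that contains $U$ and the $T$-nodes and obeys the following rule. Suppose that one of (1)–(3) has a match when its $T$- and $F$-atoms are ignored, with its $T$-variables in $\mathrm{cl}(U)$ and its $F$-variable at an $A$-node. Then this node belongs to $\mathrm{cl}(U)$.

Say that $U$ *fails* if adding $T$ to $\mathrm{cl}(U)$ in $D$ gives a match of a disjunct other than (5). A $u$-free completion that has $T$ on $U$ has $T$ on $\mathrm{cl}(U)$, so in that case $U$ does not fail.

The rewriting accepts in two cases:

- $\emptyset$ fails;
- (5) has a match, ignoring its $F$-atoms, in which each $v_i$ either carries $F$ or is an $A$-node such that $\{v_i\}$ fails.

This is expressible in Datalog with a binary predicate for $w\in\mathrm{cl}(\{v\})$, and it is sound by the preceding observation.

Suppose that it rejects. Then (6) has no match. Let $U$ be the set of nodes $v$ carrying $A$ and $V$ such that $\{v\}$ does not fail. Give $T$ to the open nodes in $\mathrm{cl}(U)$ and $F$ to the other open nodes. This avoids (5). It also avoids the other disjuncts, provided that $U$ does not fail, which we now prove.

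Call a node *old* if it lies in $\mathrm{cl}(\emptyset)$. For $v\in U$, call it *$v$-new* if it lies in $\mathrm{cl}(\{v\})$ and is not old. All $v$-new nodes carry $A$. We show by induction on derivations that

(a) every $v$-new $V$-node $v'$ satisfies $v\in\mathrm{cl}(\{v'\})$;

(b) every $v$-new $E$-node is derived by (1) from a $v$-new switch and $v$-new slots.

Claim (a) is clear for $v$ itself. If $v'$ is derived by (3) from $v''$, then $v''$ is $v$-new, and symmetry gives $v''\in\mathrm{cl}(\{v'\})$. If $v'$ is derived by (2) from $w$, then $w$ has a $v$-new switch $v''$ by (b), and (3) again gives $v''\in\mathrm{cl}(\{v'\})$. In both cases, (a) for $v''$ gives (a) for $v'$.

For (b), the node is derived by (1), since no node carries both $E$ and $V$. Let $v_0$ be the switch used. Some premise is $v$-new. If it is a slot, then that slot has a $v$-new switch, which lies in $\mathrm{cl}(\{v_0\})$ by (3). Thus $v_0$ is $v$-new in every case. No slot can be old, since (2) would then make $v_0$ old.

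By (b) and uniqueness of sorts, a $v$-new $E$-node of sort $K$ is the head of a homomorphic image of an expansion of $K$. As $D$ is $p$-free, no $E$-node of sort $S$ is $v$-new.

Let $C$ be the union of $\mathrm{cl}(\emptyset)$ and the sets $\mathrm{cl}(\{v\})$ for $v\in U$. If the $T$-variables of one of (1)–(4) are mapped into $C$, then they are mapped into just one of these sets. For (2) and (3) this is trivial, and for (4) both nodes are old.

For (1), let $v_0$ be the switch. If a slot is $v$-new, it has a $v$-new switch $v''$. By (3) and (a), we get $v''\in\mathrm{cl}(\{v_0\})$ and $v\in\mathrm{cl}(\{v''\})$. Hence all slots lie in $\mathrm{cl}(\{v_0\})$, and therefore in whichever of the sets contains $v_0$.

It follows that $C=\mathrm{cl}(U)$, and that a failure of $U$ would be a failure of $\emptyset$ or of some $\{v\}$ with $v\in U$. Neither occurs. ∎

## C Proofs of Section 6

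**Proof of Proposition 3.** Take a quiet chain of length $k$, and add $T(z_0)$ and $F(z_k)$. Every completion has some $z_{i-1}$ labelled $T$ and $z_i$ labelled $F$, so $Q_q$ is true. A connected subinstance with at most $k$ nodes cannot contain both $z_0$ and $z_k$. It is thus contained in one of the two $q$-free completions of the chain. As $q$ is connected, $Q_q$ is false on all subinstances with at most $k$ nodes. Arbitrarily long quiet chains therefore exclude a UCQ rewriting.

For the converse, let $q$ have $n$ variables. A set $M$ of nodes *yields* $a$ if $q$, without the labels of its solitary variables, has a match that sends $x$ to $a$ and each variable of $Y$ to $M$ or to a $T$-node. The *derived* nodes form the least set of open nodes that contains every open node it yields. The query $Q_q$ is true iff $q$ has a match after adding $T$ to the derived nodes. Indeed, if there is no such match, labelling the other open nodes $F$ gives a $q$-free completion.

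Unfolding derivations shows that every instance satisfying $Q_q$ contains a homomorphic image of one that satisfies $Q_q$ and consists of copies of $q$, with each node in at most two copies. These unfolded instances have degree at most $2n$. Suppose that $Q_q$ is not FO-rewritable. Then, for any size bound, some unfolded instance $D$ has no subinstance within this bound that satisfies $Q_q$.

Fix $r$, and take such a $D$ for a bound that is sufficiently large in terms of $r$ and $q$. Add $T$ to its derived nodes in order of derivation, stopping just before $q$ acquires a match. Let $G$ be the set of nodes labelled so far.

The next step and the resulting match use at most $2n$ nodes of $G$. Suppose that each $b\in G$ could be derived using only nodes of $G$ within distance $r$ of $b$. By the degree bound, a subinstance of size bounded in terms of $r$ and $q$ would satisfy $Q_q$. So some $b\in G$ cannot be derived in this way. Let $G_r$ be the set of nodes of $G$ within distance $r$ of $b$.

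Call $M\subseteq G$ *closed* if it contains every node of $G_r$ that it yields. The least closed set omits $b$. Choose a maximal closed set $M$ that omits $b$.

For each $z\in G\setminus M$ other than $b$, the set $M\cup\{z\}$ is not closed, so it yields some $z'\in G_r\setminus M$. Since $M$ does not yield $z'$, the witnessing match sends a nonempty subset of $Y$ to $z$. It sends the rest of $Y$ to $M$ or to $T$-nodes.

The first node of $G\setminus M$ in order of derivation is yielded by $M$, so it lies outside $G_r$. Start there and iterate $z\mapsto z'$. Each step covers distance less than $n$, and the iteration can stop only at $b$. Hence it makes at least $r/n$ steps. Dropping the first step gives a chain of length at least $r/n-1$. This chain maps to $D$ with $T$ added on $M$, and its links are sent into $G_r\setminus M$.

The chain is quiet. Its all-$T$ completion maps to $D$ with $T$ added on $G$, which is $q$-free. Its all-$F$ completion maps to $D$ with $T$ added on $M$ and $F$ added on $G_r\setminus M$. Consider a match of $q$ in the latter instance. Twins go to twins of $D$. If $x$ goes to an $F$-node of $D$, we contradict the choice of $G$. If $x$ goes to $G_r\setminus M$, we contradict that $M$ is closed. As $r$ was arbitrary, the length of quiet chains is unbounded. ∎

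**Lower bound for Theorem 4.** Periodic satisfiability is PSpace-complete (Orlin 1981). Given a CNF over two copies of $m$ variables, it asks for an infinite sequence of assignments in which every consecutive pair satisfies the CNF.

Write assignments as words over $\{1,\dots,m\}\times\{0,1\}$. Forbid two adjacent letters whose indices are not cyclically consecutive. For each non-tautological clause, also forbid the factor of length $2m$ that falsifies it, using wildcards for the irrelevant positions. By König's lemma, the CNF is a positive instance iff there are arbitrarily long words without forbidden factors.

For the $j$-th forbidden factor $a_1\dots a_l$, let $P_j$ be a directed path with edge labels
$$\mathit{out},\ \mathit{in}_{a_1},\ \mathit{out},\ \dots,\ \mathit{in}_{a_l},\ \mathit{out},$$
where a wildcard is represented by $\mathit{in}$. Let $e_j$ be its last node, and let $P_j'$ be another copy, ending in $e_j'$. The query $q$ consists of these paths, a twin $b$, and the following atoms:

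- $F(x)$, $\mathit{out}(c,x)$, and $L_j(c,e_j)$ for all $j$;
- $T(y_a)$, $\mathit{in}_a(y_a,c)$ and $\mathit{in}(y_a,c)$ for each letter $a$;
- for each $j$, the atoms $\mathit{out}(c_j,x)$, $L_j(c_j,x)$ and $\mathit{in}(b,c_j)$, together with $\mathit{in}_a(b,c_j)$ for all $a$ and $L_i(c_j,e_i')$ for all $i\neq j$.

In a completed chain, a match sends $c$ to a copy of $c$ or of some $c_j$, so it sends $x$ to a link $z_i$. The all-$T$ completion is therefore $q$-free.

In the all-$F$ completion, $c$ cannot go to a copy of $c$, since some $y_a$ would then go to $z_{i-1}$. So $c$ goes to a copy of some $c_j$, and $P_j$ is mapped to a path ending in $z_i$. Conversely, such a path gives a match. Send $c$ to $c_j$, all $y_a$ to $b$, and the other paths to their primed copies, and keep the remaining variables in copy $i$.

Neither $b$ nor a $y_a$ that keeps its label has an incoming $\mathit{out}$-edge. Paths $P_j$ ending in links thus read exactly the words $a_2\dots a_k$ with $y_{a_i}\in Y_i$. The chain is quiet iff none of these words has a forbidden factor. Proposition 3 completes the reduction. ∎

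## D Proofs of Section 7

**Proof of Theorem 5.** It is 2NExpTime-hard to decide whether a Boolean monadic disjunctive Datalog program $\Pi$ is contained in a Boolean UCQ $p$ (Bourhis and Lutz 2016). Their reduction uses only unary and binary data predicates, connected rule bodies, nonempty rule heads, and a connected $p$.

*Compressing a program.* For each unary intensional predicate $P$, introduce $\bar P$, and call both *colours*. Turn each rule into the CQ consisting of its body and an atom $\bar P(v)$ for each unary head atom $P(v)$. Let $u$ be the union of these CQs. The program is true on $X$ iff $u$ holds however we give each node one colour from every pair.

We modify Definition 4 as follows. There are no markers. Every variable of $\hat p_j$ gets a fresh predicate $Z$. The path $r_j$ and its dummy copy are single nodes labelled $\mathit{Real}$. In $\hat p_j'$, all colours and $Z$ are replaced by $\mathit{Dummy}$. The data signature excludes the colours and $Z$. The TBox contains
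$$\mathit{Real}\sqsubseteq Z\sqcap(P\sqcup\bar P),\qquad \mathit{Dummy}\sqsubseteq Z\sqcap P\sqcap\bar P$$
for each pair of colours, and the axiom
$$\mathit{Real}\sqcap(\mathit{Dummy}\sqcup\exists N.\mathit{Dummy})\sqsubseteq\bot .$$
Call the resulting OMQ $Q$.

Let $\mathit{bad}$ be the UCQ saying that the last axiom is violated, or that $q$ holds with all colours and $Z$ replaced by $\mathit{Dummy}$. Let $I(D)$ be the restriction of $D$ to the equipped $\mathit{Real}$-nodes with an $N$-loop, keeping binary facts only where $N$ holds in both directions. We claim that
$$Q(D)\iff D\models\mathit{bad}\ \text{ or }\ \Pi(I(D)).\tag{$**$}$$
The direction from right to left follows by folding, as in Lemma 2.

Suppose that the right-hand side fails, and take a $u$-free colouring of $I(D)$. Extend it to a model by giving the $\mathit{Real}$-nodes $Z$ and one colour per pair, the $\mathit{Dummy}$-nodes $Z$ and all colours, and the other nodes nothing. In a match of $q$, the $Z$- and $N$-atoms force each $\hat p_j$ entirely onto $\mathit{Real}$-nodes or entirely onto $\mathit{Dummy}$-nodes. Since $\mathit{bad}$ is false, some $\hat p_j$ is of the first kind. This gives a match of $u$ in the colouring of $I(D)$, a contradiction.

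Given $X$, obtain $J(X)$ by making all its nodes $\mathit{Real}$, putting $N$ on all pairs of them, and attaching environments. Then $I(J(X))=X$. Moreover, $\mathit{bad}$ is false on $J(X)$: the last axiom holds, and a selector would send $x_j$ and $y_j$ to a node that is both $\mathit{Dummy}$ and $\mathit{Real}$. Together with $(**)$, this gives $Q\preceq\Pi$ and $\Pi\preceq Q$.

*Containment.* Apply the construction to $\Pi$ extended with the disjuncts of $p$ as goal rules. In each disjunct that stems from $\Pi$, add a fresh atom $Z'(x_j)$. Treat $Z'$ like $Z$ in the dummy copies and in $\mathit{bad}$, exclude it from the data, and add $\mathit{Dummy}\sqsubseteq Z'$. Let $Q_2$ be this OMQ, and let $Q_1$ also have $\mathit{Real}\sqsubseteq Z'$.

The proof of $(**)$ shows that $Q_2(D)$ holds iff $D\models\mathit{bad}$ or $I(D)\models p$. It also shows that $Q_1(D)$ holds iff $Q_2(D)$ or $\Pi(I(D))$ holds. Using $J$, we conclude that $Q_1\subseteq Q_2$ iff $\Pi\subseteq p$.

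*Rewritability.* Following Bourhis and Lutz, we first reduce containment to rewritability of a program $\Pi'$. Replace each goal rule of $\Pi$, with body $\varphi$ and a chosen body variable $v$, by $\mathit{Act}(z)\leftarrow\varphi\wedge U(v,z)$. Add rules that give each $\mathit{Act}$-node one of three colours and derive the goal from a monochromatic edge of a fresh binary relation. Add the disjuncts of $p$ as goal rules. All bodies remain connected.

If $\Pi\subseteq p$, then on every $p$-free instance $\Pi'$ has a model without $\mathit{Act}$-nodes or the goal. Hence $\Pi'$ is equivalent to $p$.

Otherwise, take a $p$-free $X$ on which $\Pi$ is true. Given a graph, add a copy of $X$ with $U$-edges from all its nodes to all vertices. Then $\Pi'$ is true iff the graph is not 3-colourable, so $\Pi'$ is neither FO- nor Datalog-rewritable (Feder and Vardi 1998). Compressing $\Pi'$ gives both lower bounds. ∎
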